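\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\wtG}{\widetilde{G}}
\newcommand{\wtK}{\widetilde{K}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
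\DeclareMathOperator{\End}{End}

\begin{document}

\title[Transfer of theta lifts and a quadratic relation]
{Transfer of theta lifts of characters\\ and a quadratic relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J.-J.~Ma says that a derived functor module of the theta
lift of a character, and the corresponding theta lift for another real
form, share an irreducible subquotient once they share a suitable
$K$-type. We give a short proof which needs neither see-saw pairs nor the
Helgason--Shimura theorem. Both modules are killed by an ideal modulo
which the generic matrix of $\fg$ has square zero to leading order, and a
trace identity then reduces $\cU(\fg)^K$ to $\cU(\fk)^K$. The proof works
under a weaker hypothesis. It also shows that a sign character has to be
allowed when the $K$-type is reducible under $\fk$; an example shows that
the statement is false without it.
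\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The purpose of this note is to give an elementary proof of
\cite[Theorem~A]{Ma}, which compares two ways of producing representations
of a real classical group: Zuckerman functors and theta lifting. That
theorem is the basis of Ma's treatment of a conjecture of Wallach and Zhu
\cite{WZ}.

\subsection{}\label{ss:theta}
We use the setting of \cite{Ma}. Let $(G_\bC,G'_\bC)$ be a complex
reductive dual pair in $\Sp(W)$, with Lie algebras $\fg$ and $\fg'$. For
$i=1,2$, let $W_i$ be a real form of the symplectic space $W$ which cuts
out real forms $G_i=G_\bC\cap\Sp(W_i)$ and $G'_i=G'_\bC\cap\Sp(W_i)$. Let
$\sY_i$ be Fock models of the two oscillator representations, attached to
the same unitary character of $\bR$, and let $K_i\subset G_i$ and
$K'_i\subset G'_i$ be the corresponding maximal compact subgroups. A tilde
indicates the metaplectic double cover. For a character $\rho_i$ of
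$\wtG'_i$, the \emph{full theta lift} $\Theta_i(\rho_i)$ is the largest
quotient of $\sY_i$ on which $(\fg',\wtK'_i)$ acts by $\rho_i$
\cite{HoweT}. It is a $(\fg,\wtK_i)$-module.

\subsection{}\label{ss:transfer}
Assume that the two Cartan involutions commute. Put $M=K_1\cap K_2$,
identify its double covers in $\wtK_1$ and $\wtK_2$, and call the result
$\wtM$. The \emph{transfer functor} $\Gamma^j$ regards a
$(\fg,\wtK_1)$-module as a $(\fg,\wtM)$-module, and applies the $j$-th
derived Zuckerman functor to get a $(\fg,\wtK_2)$-module.

The group $K_2/K_2^0$ is a product of groups of order two. We call its
characters \emph{sign characters}, and view them as $(\fg,\wtK_2)$-modules
on which $\fg$ acts by zero.

\begin{thmA}
Let $\rho_1,\rho_2$ be characters of $\wtG'_1,\wtG'_2$, and let $\tau$ be
an irreducible $\wtK_2$-module. Assume that
\begin{enumerate}
\item[(a)] $\rho_1$ and $\rho_2$ have the same differential
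$\lambda\colon\fg'\to\bC$;
\item[(b)] $\tau$ occurs in $\Theta_2(\rho_2)$;
\item[(c)] $\tau$ occurs in $\Gamma^j\Theta_1(\rho_1)$.
\end{enumerate}
Then $\Gamma^j\Theta_1(\rho_1)$ and $\Theta_2(\rho_2)$ have irreducible
subquotients $V_1$ and $V_2$ containing $\tau$, and any such subquotients
satisfy the following.
\begin{enumerate}
\item[(i)] If $\tau$ is irreducible under $\fk_2$, for instance if $G_2$
is connected, then $V_1\cong V_2$.
\item[(ii)] In all cases $V_1\cong V_2\otimes\epsilon$ for a sign
character $\epsilon$ with $\tau\otimes\epsilon\cong\tau$.
\end{enumerate}
\end{thmA}

\subsection{}\label{ss:compare}
This differs from the statement in \cite{Ma} in two ways. First, (c) is
weaker than the hypothesis made there, namely
\begin{enumerate}
\item[(c$'$)] $\tau$ occurs in the image of $\Gamma^jT$, for some
$(\fk_2,\wtM)$-map $T$ from $\Theta_1(\rho_1)$ to an irreducible
$(\fk_2,\wtM)$-module.
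\end{enumerate}
Second, \cite{Ma} asserts $V_1\cong V_2$ in all cases, without specifying
how the two covers of $M$ are identified. Changing the identification by
$\epsilon|_M$ tensors $\Gamma^j\Theta_1(\rho_1)$ with $\epsilon$ and, as
$\tau\otimes\epsilon\cong\tau$, does not affect the hypotheses. So for any
given data, (ii) yields Ma's conclusion word for word under a suitable
identification. If the identification is fixed in advance, then the
statement without $\epsilon$ is false in general. Section~\ref{sec:ex}
gives a counterexample satisfying (a), (b) and (c$'$), for the most natural
identification.

\subsection{}
Ma's proof, which builds on \cite{Zhu}, introduces a see-saw pair
$(H,H')$. It passes from $\cU(\fg)^H$ to $\cU(\mathfrak h')^{G'}$ by
Howe's double commutant theorem \cite{HoweR}, then to the center of
$\cU(\mathfrak h')$ by an extension of the surjectivity theorem of
Helgason and Shimura \cite{He,Sh}, and then to the center of
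$\cU(\mathfrak h)$. The resulting character is followed through
$\Gamma^jT$, and the criterion of Harish-Chandra and Lepowsky--McCollum
\cite{LM} is applied. Some cases for orthogonal groups had been obtained
earlier from branching laws \cite{LMT}.

We use none of these results. Beyond the basic structure of dual pairs and
of the Weyl algebra, we quote only Weyl's first fundamental theorem and the
standard formula for $\Gamma^j$. What replaces the see-saw and the
Helgason--Shimura theorem is the matrix identity
\[
(JX+XJ)^n=(JX)^n+(XJ)^n\qquad\text{if } X^2=0,\ J^2=-1,\ n\geq1 .
\]

Several of the ingredients have been used before. The ideal $I$ of
Section~\ref{sec:ideal} is Protsak's transfer of the annihilator of
$\lambda$, and he computed its quadratic elements explicitly for general
linear and orthogonal $\fg$ \cite{Protsak}. We need only their leading
terms, and derive these uniformly. The strategy of reducing $\cU(\fg)^K$ to
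$\cU(\fk)^K$ modulo an ideal, so that one $K$-type determines a module, was
used by Gan and Savin for the Joseph ideal \cite{GS} and by Loke and Savin
for the ideal of the model orbit \cite{LS}; see also \cite{Ta}. The
description of invariants by traces follows Procesi \cite{Procesi}.

\subsection*{Notation}
German letters denote complexified Lie algebras. From now on $K=K_2$ and
$\fk=\fk_2$, and we assume (a). Traces are taken on $W$. The trace form
identifies $\gr\cU(\fg)=S(\fg)$ with the algebra $\bC[\fg]$ of polynomials
in a variable matrix $X\in\fg\subset\End(W)$.

\section{Theta lifting and a quadratic relation}\label{sec:ideal}

\subsection{}\label{ss:ideal}
Both $\sY_1$ and $\sY_2$ are modules over the Weyl algebra $\cW$ of $W$,
and $\fsp(W)$ acts on both through one $\Sp(W)$-equivariant homomorphism
$\omega\colon\cU(\fsp(W))\to\cW$. Filter $\cW$ by degree, and identify
$\gr\cW$ with $\bC[W]$ so that, for $Y\in\fsp(W)$, the symbol of
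$\omega(Y)$ is
\[
Q_Y(w)=\inn{Yw}{w}.
\]
Every quadratic form on $W$ is some $Q_Y$, and the even elements of $\cW$
of degree at most two form the space $\bC\oplus\omega(\fsp(W))$. Define
\[
\cR=\sum_{Y\in\fg'}\bigl(\omega(Y)-\lambda(Y)\bigr)\cW,
\qquad I=\{u\in\cU(\fg):\omega(u)\in\cR\}.
\]
The generators of the right ideal $\cR$ are centralized by $\omega(\fg)$
and by $G_\bC$. Hence $I$ is a $G_\bC$-stable two-sided ideal. Since
$\cR\sY_i$ maps to zero in $\Theta_i(\rho_i)$, \emph{the ideal $I$ kills
both $\Theta_1(\rho_1)$ and $\Theta_2(\rho_2)$.}

For $w\in W$, let $r_w$ be the operator $v\mapsto\inn{v}{w}w$. These
operators span $\fsp(W)$, and $\tr(Yr_w)=Q_Y(w)$.

\begin{lemma}\label{lem:square}
Suppose that $\lambda$ is $G'_\bC$-invariant. Then $\gr I$ contains the
functions $\tr(gX)$, $g\in G'_\bC$, and the matrix entries of $X^2$.
\end{lemma}

\begin{proof}
Write $\tr(gX)=\tr(ZX)$ with $Z\in\fg$. This function is
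$G_\bC$-invariant, so $Z$ commutes with $G_\bC$. Thus $Z\in\fg'$ and
$Z-\lambda(Z)\in I$.

Let $C$ be a maximal compact subgroup of $G'_\bC$, so that
$\fsp(W)^C=\fg$, and put $\mu(w)=\int_Cr_{cw}\,dc\in\fg$. Then
$\tr(Y\mu(w))=Q_Y(w)$ for $Y\in\fg$. In other words, $\omega$ induces the
map $f\mapsto f\circ\mu$ on symbols. We have
\[
\mu(w)^2v=\int_C\int_C\inn{bw}{aw}\,\inn{v}{bw}\,aw\;da\,db .
\]
With $g=a^{-1}b$, the factor $\inn{bw}{aw}$ equals
$\frac12Q_{g-g^{-1}}(w)$. The operator $g-g^{-1}$ lies in $\fsp(W)$ and
commutes with $G_\bC$, so it lies in $\fg'$. Therefore each entry $f$ of
$X^2$ satisfies $f\circ\mu=\sum_kQ_{Y_k}Q_{Z_k}$ with finitely many
$Y_k\in\fg'$ and $Z_k\in\fsp(W)$. Lift $f$ to $u\in\cU(\fg)$ of degree at
most two. The element
\[
\omega(u)-\sum_k\bigl(\omega(Y_k)-\lambda(Y_k)\bigr)\omega(Z_k)
\]
is even and has no term of degree four. So
$\omega(u)\in\cR+\bC+\omega(\fsp(W))$. Now average over $C$, which fixes
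$\omega(u)$ and preserves $\cR$. We get $\omega(u)\in\cR+\bC+\omega(\fg)$,
that is, $u\in I+\bC+\fg$. Hence $f\in\gr I$.
\end{proof}

\section{A theorem of Weyl and its consequences}

We recall the first fundamental theorem of invariant theory; see
\cite{Weyl} or \cite[Section~5.3]{GW}. The version for products follows by
treating one factor at a time.

\begin{thm}[Weyl]\label{thm:weyl}
Let a product of compact groups $\rO(a)$, $\rU(b)$, $\Sp(c)$ act on a
direct sum $W$ of standard complex representations of its factors and
their duals. Then the invariant multilinear forms on $W^{2d}$ are spanned
by those obtained by pairing off the arguments, applying an invariant
bilinear form to each pair, and multiplying.\qed
\end{thm}

\subsection{}
Let $J\in\Sp(W_2)$ be the complex structure that defines $\sY_2$. Thus
$J^2=-1$, the form $\inn{Jv}{w}$ is definite on $W_2$, $J$ normalizes
$G_\bC$ and $G'_\bC$, and $K$ is the centralizer of $J$ in $G_2$. The
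subalgebra $S(\fk)$ of $\bC[\fg]$ consists of the polynomials in
$X_\fk=\frac12(X+JXJ^{-1})$. Let $L$ be the reductive group
$G'_\bC\cup G'_\bC J$.

\begin{lemma}\label{lem:traces}
The algebra $\bC[\fg]^K$ is generated by the functions
$\tr(b_1Xb_2X\cdots b_nX)$ with $n\geq1$ and $b_1,\dots,b_n\in L$.
\end{lemma}

\begin{proof}
Let $A$ be the commutant of $L$ in $\End_\bR(W_2)$. It is stable under the
symplectic adjoint, which on $A$ equals the adjoint for the definite form.
So $A$ is a product of matrix algebras over $\bR$, $\bC$, $\mathbb H$, and
$K$ is its unitary group. Thus Theorem~\ref{thm:weyl} applies to $K$ and
$W$. Moreover $K$ spans $A$, and $A\otimes_\bR\bC=\End_L(W)$. As $W$ is a
semisimple $L$-module, $\End_K(W)$ is the span of $L$. The $K$-invariant
bilinear forms are therefore spanned by the forms $\inn{bv}{w}$, $b\in L$.

Extend a homogeneous $f\in\bC[\fg]^K$ of degree $d$ to a $K$-invariant on
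$\fsp(W)\cong S^2W$, and polarize it. By Theorem~\ref{thm:weyl},
$f(r_{w_1},\dots,r_{w_d})$ is a linear combination of products of factors
$\inn{bw_k}{w_l}$ in which each $w_k$ appears twice. Up to sign and
relabelling, such a product breaks into cycles
\[
\inn{b_2w_2}{w_1}\inn{b_3w_3}{w_2}\cdots\inn{b_1w_1}{w_n}
=\tr(b_1r_{w_1}\cdots b_nr_{w_n}).
\]
By multilinearity we may replace every $r_{w_k}$ by $X$.
\end{proof}

\begin{prop}\label{prop:key}
We have $\cU(\fg)^K\subset\cU(\fk)^K+I$.
\end{prop}

\begin{proof}
For a product of dual pairs both algebras of invariants are tensor
products, so we may assume that $(G_2,G'_2)$ is irreducible. If $G'_\bC$ is
connected, then $\lambda$ is $G'_\bC$-invariant. If not, $G'_2$ is
$\rO(r,s)$, $\rO(m,\bC)$ or $\rO^*(2m)$, and the $G'_2$-invariant
functional $\lambda$ is zero unless $G'_2=\rO^*(2)$. Leaving that group
aside for the moment, we may use Lemma~\ref{lem:square}.

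Write $\equiv$ for congruence modulo $\gr I$, and let
$t=\tr(b_1X\cdots b_nX)$ be one of the generators in
Lemma~\ref{lem:traces}. Elements of $G'_\bC$ commute with $X$. So if some
$b_k$ lies in $G'_\bC$, then either $t=\tr(b_1X)$ or the cyclic word
contains $Xb_kX=b_kX^2$; in both cases $t\equiv0$. Otherwise every $b_k$
lies in $G'_\bC J$. Moving the factors from $G'_\bC$ to the left, we find
$g\in G'_\bC$ with
\[
t=\tr\bigl(g(JX)^n\bigr)=\tr\bigl(g(XJ)^n\bigr).
\]
Since $JX\cdot XJ=JX^2J\equiv0$ and $XJ\cdot JX=-X^2\equiv0$,
\[
2t\equiv\tr\bigl(g(JX+XJ)^n\bigr)=\tr\bigl(g(2JX_\fk)^n\bigr)\in S(\fk).
\]
Hence $\bC[\fg]^K\subset S(\fk)+\gr I$. Given $u\in\cU(\fg)^K$ of degree
$d$, there are thus $z\in\cU(\fk)$ and $v\in I$ such that $u-z-v$ has
degree less than $d$. Averaging over $K$ makes $z$ and $v$ invariant, and
induction on $d$ gives the claim.

There remains the pair $(\Sp(p,q),\rO^*(2))$, where we compute directly.
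Here $K=\Sp(p)\times\Sp(q)$ and $\fg'=\bC Y$. Write $\omega(Y)=h_++h_-$
according to the decomposition
$W=(\bC^{2p}\otimes\bC^2)\oplus(\bC^{2q}\otimes\bC^2)$. By
Theorem~\ref{thm:weyl} the symbols of $h_\pm$ generate $\bC[W]^K$, so
$\cW^K=\bC[h_+,h_-]$. A reflection in $G'_\bC=\rO(2,\bC)$ negates $h_\pm$
and fixes $\omega(\cU(\fg))$ pointwise. Therefore
\[
\omega(\cU(\fg)^K)\subset\bC[h_+^2,\,h_-^2,\,(h_++h_-)^2].
\]
If $p>0$, the Casimir element of $\Sp(p)$ maps to $\alpha h_+^2+\beta$, and
$\alpha\neq0$ because its symbol is a sum of squares of nonzero real
quadratic forms on $W_2$. If $p=0$, then $h_+=0$. So $h_+^2$, and likewise
$h_-^2$, lies in $\omega(\cU(\fk)^K)$. Finally, $h_++h_-$ may be replaced
by the scalar $\lambda(Y)$ modulo $\cR$.
\end{proof}

\section{Proof of Theorem A}

\subsection{}\label{ss:zuck}
Let $V$ be a $(\fg,\wtM)$-module, and let $\bC[\wtK]$ be the space of
matrix coefficients of $\wtK$. The standard formula for the derived
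Zuckerman functors (\cite{DV}, \cite[Section~1]{MP}) is
\begin{equation}\label{eq:zuck}
\Gamma^jV=H^j\bigl(\fk,\wtM;\bC[\wtK]\otimes V\bigr).
\end{equation}
Cohomology is taken for left translation tensored with the action on $V$.
The group $\wtK$ acts by right translation, and $u\in\cU(\fg)$ acts on
$V$-valued functions by $(u\phi)(k)=(\Ad(k)u)\phi(k)$. In particular, a
$K$-stable ideal that kills $V$ also kills $\Gamma^jV$.

\subsection{}
The last step is a form of Harish-Chandra's argument (cf.\ \cite{LM}),
arranged to allow for disconnected $K$.

\begin{proof}[Proof of Theorem A]
In each of the two modules, take the submodule generated by a copy of
$\tau$ and divide by a maximal proper submodule. This gives irreducible
subquotients containing $\tau$. Let $V_1$ and $V_2$ be any such. By
\ref{ss:ideal} and \ref{ss:zuck}, both are killed by $I$. Both are
semisimple of finite length over $\fg$: the finitely generated
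$\fg$-module $V_i$ has a maximal submodule, whose finitely many
$\wtK$-translates intersect in zero.

Let $E_i=\Hom_\bC(\tau,V_i)$, with $\fg$ acting through $V_i$ and $K$
acting by conjugation. Choose embeddings $e_i\in E_i^K$, and put
\[
e=(e_1,e_2),\qquad N=\cU(\fg)e\subset E_1\oplus E_2 .
\]
By averaging, Proposition~\ref{prop:key} and Schur's lemma for $\tau$,
\[
N^K=\cU(\fg)^Ke=\cU(\fk)^Ke=\bC e .
\]
Hence $(e_1,0)\notin N$. Take a $\fg$-linear projection $P$ of
$E_1\oplus E_2$ onto $N$, and average it so that it commutes with $K$. If
$P$ were block diagonal, then $Pe=e$ would give $(e_1,0)=P(e_1,0)\in N$. So
an off-diagonal block is nonzero. The conclusion being symmetric in $V_1$
and $V_2$, we may suppose that
\[
0\neq\Hom_\fg(E_2,E_1)^K
=\bigl(\Hom_\fg(V_2,V_1)\otimes\End(\tau^*)\bigr)^K .
\]
The group $K$ acts on $\Hom_\fg(V_2,V_1)$ through $K/K^0$. Thus some sign
character $\epsilon$ occurs in both tensor factors. This gives nonzero
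equivariant maps $V_2\otimes\epsilon\to V_1$ and
$\tau\otimes\epsilon\to\tau$, which are isomorphisms by irreducibility.
This proves (ii). If $\tau$ is irreducible under $\fk$, the second map is a
scalar, so $\epsilon=1$. This proves (i).
\end{proof}

\section{An example}\label{sec:ex}
This section is not needed for the proof. It shows that $\epsilon$ cannot
be omitted from Theorem~A, even under hypothesis (c$'$).

\subsection{}
Take $(G_1,G'_1)=(\rU(1,1),\rU(4))$ and
$(G_2,G'_2)=(\GL(2,\bR),\GL(4,\bR))$. Realize $\cW$ as the polynomial
differential operators in $x,y\in\bC^4$. Then $\fg$ acts by
\[
E_{11}=x\cdot\partial_x+2,\quad E_{12}=x\cdot\partial_y,\quad
E_{21}=y\cdot\partial_x,\quad E_{22}=y\cdot\partial_y+2,
\]
and $\fg'$ acts by the operators $\partial_{x_b}x_a+y_a\partial_{y_b}$. The
Fock models are
\[
\sY_1=\bC[x,\partial_y]\,\delta(y),\qquad
\sY_2=\bC[x,y]\,\gamma,\qquad \gamma=e^{-x\cdot x-y\cdot y}.
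\]
Here $K=\rO(2)$, and $M$ is its diagonal subgroup. All the covers split. We
use the usual splittings, for which $M$ fixes $\delta(y)$ and
$\rO(2)\times\rO(4)$ fixes $\gamma$, and we identify the covers of $M$
through them. Let $\rho_1$ and $\rho_2$ be trivial, and write
$\Theta_i=\Theta_i(\rho_i)$.

Let $F=\mathfrak{sl}(2,\bC)$ with the adjoint action of $\GL(2,\bC)$. Then
$F|_K=\tau\oplus\det$, where $\tau$ is the space of traceless symmetric
matrices and $\det\cong\fk$. Note that $\tau|_M=1\oplus\det$.

\begin{prop}
Hypotheses {\rm(a)}, {\rm(b)} and {\rm(c$'$)} hold for this $\tau$ and
$j=1$, but $\Gamma^1\Theta_1$ and $\Theta_2$ have no common irreducible
subquotient containing $\tau$.
\end{prop}

\begin{proof}
The functional $\phi\mapsto\int_{\bR^4}\phi(x,0)\,dx$ on $\sY_2$ is
$(\fg',\rO(4))$-invariant, and it is nonzero on the vector
$(x\cdot x-y\cdot y)\gamma$ of type $\tau$. This gives (b). Also,
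$\Theta_2$ is a quotient of
$\sY_2^{\rO(4)}=\bC[x\cdot x,\,x\cdot y,\,y\cdot y]\gamma$. The
$\mathrm{SO}(2)$-invariant polynomials in a symmetric $2\times2$ matrix are
generated by its trace and determinant, so they are $\rO(2)$-invariant.
Hence the $K$-type $\det$ does not occur in $\Theta_2$, and $F$ is not a
subquotient of $\Theta_2$.

Since $\dim\fk=1$, formula \eqref{eq:zuck} shows that $\Gamma^2=0$ and that
the multiplicity of $\tau$ in $\Gamma^1V$ is
\begin{equation}\label{eq:mult}
\dim\bigl({\det}\otimes(\tau^*\otimes V)_\fk\bigr)^M,
\end{equation}
where the subscript denotes coinvariants. The module
$\Theta_1=\bC[E_{12}]\delta(y)$ is the Verma module of lowest weight
$(2,-2)$. If $D$ is the Verma module of lowest weight $(-1,1)$, there is an
exact sequence of $(\fg,K_1)$-modules
\[
0\to\Theta_1\to D\to F\to0 .
\]
Both Verma modules are free of rank one over $\cU(\fk)$, because $\fk$ is a
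complement to the lower triangular matrices. So $\Gamma^0D=0$, and
$F=\Gamma^0F$ embeds in $\Gamma^1\Theta_1$. By \eqref{eq:mult}, $\tau$
occurs in $\Gamma^1\Theta_1$ with multiplicity
$\dim({\det}\otimes\tau^*)^M=1$. Thus $F$ is the only irreducible
subquotient of $\Gamma^1\Theta_1$ that contains $\tau$.

It remains to check (c$'$). Sending $\delta(y)$ to $\mathrm{diag}(1,-1)$
defines a $(\fk,M)$-map $T$ of $\Theta_1$ onto the irreducible
$(\fk,M)$-module $\tau$. Since $\Gamma^2=0$, the map $\Gamma^1T$ is onto.
Since $(\tau^*\otimes\tau)_\fk=1\oplus\det$, formula \eqref{eq:mult} shows
that $\tau$ occurs in $\Gamma^1\tau$.
\end{proof}

By Theorem~A, the constituent of $\Theta_2$ containing $\tau$ is
$F\otimes\epsilon$, with $\epsilon$ the nontrivial sign character. The
algebra $\cU(\fg)^K$ acts in the same way on $F$ and on
$F\otimes\epsilon$. So the criterion used in the last step of the proof in
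\cite{Ma}, which is valid for connected $K$, does not tell them apart.

\end{document}
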